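\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\col}{col}

\title[Antipodal points and small scale rigidity]{Antipodal points and the small scale rigidity of operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 47L25, 46L07, 46B80}

\begin{document}

\begin{abstract}
Braga and Ch\'avez-Dom\'inguez proved that completely Lipschitz in small scale embeddings between homogeneous Hilbertian operator spaces preserve, up to a constant, the norm $\kappa_n$ of a column of $n$ orthonormal vectors. We give a short proof. The odd part of the embedding sends some orthogonal $n$-tuple to an orthogonal $n$-tuple, and a single matrix then yields both inequalities. We also give short proofs of their one-sided estimates and of their theorem on completely coarse maps defined on the unit ball.
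\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The nonlinear geometry of operator spaces was first studied at large scales (see \cite{BCD21,Braga}). Its small scale side was opened by B.~M.~Braga and J.~A.~Ch\'avez-Dom\'inguez in \cite{BCD24}, and a theory of free spaces for the maps introduced there has since been developed in \cite{CDD}. The purpose of this note is to simplify the proof of the main theorem of \cite{BCD24}, which is Theorem \ref{ThmMain} below.\footnote{Results of \cite{BCD24} are numbered as in its arXiv version.}

We first fix terminology. An \emph{operator space} is a closed subspace $X\subseteq\cB(H)$, where $H$ is a complex Hilbert space. The space $\M_n(X)$ of $n$-by-$n$ matrices over $X$ carries the norm of $\cB(H^{\oplus n})$, and $B_X$ is the closed unit ball of $X$. The \emph{amplifications} of a map $f\colon B_X\to Y$ are the maps $f_n([x_{ij}])=[f(x_{ij})]$. They are defined on $\M_n(B_X)$, which contains $B_{\M_n(X)}$.

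The starting point of \cite{BCD24} is that uniform control on the larger sets $\M_n(B_X)$ leaves no room for nonlinear maps. Call $f\colon B_X\to Y$ \emph{completely coarse} if to each $r>0$ there corresponds $s>0$ such that $\|f_n(u)-f_n(v)\|\le s$ whenever $n\in\N$ and $u,v\in\M_n(B_X)$ satisfy $\|u-v\|\le r$.

\begin{theorem}[{\cite[Theorem 1.3]{BCD24}}]\label{ThmCoarse}
If $X$ and $Y$ are operator spaces and $f\colon B_X\to Y$ is completely coarse with $f(0)=0$, then $f$ extends to an $\R$-linear map on $X$.
\end{theorem}

A short proof is included in Section \ref{SecCoarse}. In view of this theorem, one asks for control on the balls $B_{\M_n(X)}$ only. The following is \cite[Definition 1.6]{BCD24}, with the moduli written out.

\begin{definition}
A map $f\colon B_X\to Y$ is a \emph{completely Lipschitz in small scale embedding} if there are $a,b>0$ such that
\begin{equation}\label{EqEmb}
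a\|u-v\|\le\|f_n(u)-f_n(v)\|\le b\|u-v\|
\end{equation}
for all $n\in\N$ and all $u,v\in B_{\M_n(X)}$.
\end{definition}

Given $x_1,\dots,x_n\in X\subseteq\cB(H)$, let $\col(x_j)\in\M_n(X)$ be the matrix with these vectors in its first column and zeros elsewhere. By the $\mathrm{C}^*$-identity,
\begin{equation}\label{EqCol}
\|\col(x_j)\|^2=\Big\|\sum_{j=1}^n x_j^*x_j\Big\|_{\cB(H)}.
\end{equation}
The space $X$ is \emph{homogeneous Hilbertian} if it is linearly isometric to a Hilbert space and all amplifications of every linear contraction $X\to X$ are contractions. The unitaries of such a space preserve all matrix norms, so the number
\[
\kappa_n(X)=\|\col(e_j)\|\ge1
\]
is the same for all orthonormal $e_1,\dots,e_n\in X$. Homogeneous Hilbertian spaces are taken to be infinite dimensional throughout, so that $\kappa_n$ is defined for every $n$.\footnote{Otherwise only finitely many $\kappa_n$ are defined, and the relation $\simeq$ below holds trivially.} As usual, $\lesssim$ and $\simeq$ stand for inequality and equivalence up to constants independent of $n$.

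Here is the main theorem, with the constants given by our proof.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{BCD24}}]\label{ThmMain}
Suppose that $X$ and $Y$ are homogeneous Hilbertian operator spaces and that $f\colon B_X\to Y$ is a completely Lipschitz in small scale embedding. Then $\kappa_n(X)\simeq\kappa_n(Y)$. More precisely, with $a$ and $b$ as in \eqref{EqEmb},
\[
\frac ab\,\kappa_n(X)\le\kappa_n(Y)\le\frac ba\,\kappa_n(X)\ \text{ for all }\ n\in\N.
\]
\end{theorem}

The only earlier proof we know of is the original one, which builds on \cite[Section 3]{Braga} and treats the two inequalities separately. For each of them, Rosenthal's $\ell_1$-theorem (weak compactness would suffice) provides a weakly null sequence of differences of values of $f$. A gliding hump argument then makes a subsequence equivalent to an orthonormal sequence, and homogeneity turns this equivalence into a complete isomorphism.

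We keep from \cite{Braga,BCD24} the idea of testing $f$ on columns of orthogonal vectors. The difference is that we compare a column with its negative, and choose it so that the resulting differences are \emph{exactly} orthogonal. Subsequences, weak limits and perturbations then disappear, and both inequalities are read off from one matrix. The column is chosen with the Borsuk--Ulam theorem, whose use for producing orthogonal vectors goes back to Krein, Krasnosel'skii and Milman (see \cite[Section 2.c]{LT}). This is the only outside result we need, and Remark \ref{RemElementary} shows that the pigeonhole principle can replace it at the cost of an $\eps$.

Each half of Theorem \ref{ThmMain} is obtained in \cite{BCD24} under weaker hypotheses, and Section \ref{SecWeak} recovers these versions as well. For the inequality $\kappa_n(Y)\lesssim\kappa_n(X)$, it turns out that the vectors need not be selected at all. This removes the Bourgain--Tzafriri theorem from the non-Hilbertian result \cite[Theorem 6.2]{BCD24} and improves its exponent from $c/(1+2c)$ to $c$ (Corollary \ref{CorLocal}). The proof of Theorem \ref{ThmMain}, given in Section \ref{SecMain}, uses neither Section \ref{SecCoarse} nor Section \ref{SecWeak}.

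\section{Completely coarse maps and second differences}\label{SecCoarse}

This section contains the proof of Theorem \ref{ThmCoarse}. The use of Hadamard matrices comes from \cite{BCD21,BCD24}. We apply them to a second difference, which is blind to their signs, so no correction of $f$ by a linear functional is needed. A classical doubling argument for Jensen's equation then takes the place of \cite[Lemma 2.1]{BCD24}.

\begin{proof}[Proof of Theorem \ref{ThmCoarse}]
Let $s$ correspond to $r=1$; in particular, $\|f(x)\|\le s$ on $B_X$. If $u,v\in\M_n(B_X)$ and $\|u-v\|\le m\in\N$, then cutting the segment from $u$ to $v$ into $m$ equal pieces gives $\|f_n(u)-f_n(v)\|\le ms$.

Suppose that $x\pm h\in B_X$, so that $x,h\in B_X$. For $n=4^k$, let $J\in\M_n(\C)$ be the matrix of ones and let $A\in\M_n(\C)$ be the $2k$-th tensor power of $\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. Then $\|J\|=4^k$ and $\|A\|=2^k$. Since the entries of $A$ are $\pm1$,
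\[
f_n(J\otimes x+A\otimes h)+f_n(J\otimes x-A\otimes h)-2f_n(J\otimes x)=J\otimes\Delta,
\]
where $\Delta=f(x+h)+f(x-h)-2f(x)$. Hence $4^k\|\Delta\|\le 2\cdot2^ks$ for all $k$, and $\Delta=0$. That is, $f$ preserves midpoints.

Now fix $x,z\in B_X$ and let
\[
d(t)=f((1-t)x+tz)-(1-t)f(x)-tf(z)\ \text{ for }\ t\in[0,1].
\]
This function is bounded, preserves midpoints, and vanishes at $0$ and $1$. So $d(t)=\frac12d(2t)$ for $t\le\frac12$ and $d(t)=\frac12d(2t-1)$ for $t\ge\frac12$. Thus $\sup\|d\|\le\frac12\sup\|d\|$, so $d=0$ and $f$ is affine. As $f(0)=0$, the vector $F(x)=\lambda f(x/\lambda)$ does not depend on $\lambda>\|x\|$, and this defines an extension $F\colon X\to Y$ of $f$. A single $\lambda$ serves for a whole segment, so $F$ is affine. Since $F(0)=0$, it is $\R$-linear.
\end{proof}

\section{Small scale invariance of $\kappa_n(X)$}\label{SecMain}

In this section, Theorem \ref{ThmMain} is deduced from two observations. The first is that $\kappa_n$ controls every column with orthogonal entries.

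\begin{lemma}\label{LemOrth}
If $Y$ is a homogeneous Hilbertian operator space and $y_1,\dots,y_n\in Y$ are pairwise orthogonal, then
\[
\kappa_n(Y)\min_j\|y_j\|\le\|\col(y_j)\|\le\kappa_n(Y)\max_j\|y_j\|.
\]
\end{lemma}

\begin{proof}
Write $y_j=t_je_j$ with $t_j=\|y_j\|$ and $e_1,\dots,e_n$ orthonormal. The positive operator $\sum_jy_j^*y_j=\sum_jt_j^2e_j^*e_j$ lies between $(\min_j t_j^2)\sum_je_j^*e_j$ and $(\max_j t_j^2)\sum_je_j^*e_j$. Now use \eqref{EqCol}.
\end{proof}

The second uses the Borsuk--Ulam theorem \cite{Borsuk}: \emph{if $d\ge m$, then every continuous odd map from the Euclidean sphere $S^d$ to $\R^m$ has a zero.}

\begin{lemma}\label{LemAntipodal}
Let $X$ and $Y$ be Hilbert spaces with $\dim X=\infty$, let $r>0$, and let $S=\{x\in X\mid\|x\|=r\}$. If $g\colon S\to Y$ is continuous and odd, then there are pairwise orthogonal $x_1,x_2,\ldots\in S$ such that $g(x_1),g(x_2),\ldots$ are pairwise orthogonal.
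\end{lemma}

\begin{proof}
Take any $x_1\in S$. Given $x_1,\dots,x_k$, let $E\subseteq X$ be a subspace of complex dimension $k+1$ orthogonal to them. The map
\[
x\in S\cap E\mapsto\big(\langle g(x),g(x_j)\rangle\big)_{j=1}^k\in\C^k=\R^{2k}
\]
is continuous and odd on a sphere of dimension $2k+1$. Let $x_{k+1}$ be one of its zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The map $g(x)=\frac12(f(x)-f(-x))$ is continuous and odd. Taking $v=-u$ in \eqref{EqEmb} gives
\begin{equation}\label{EqOdd}
a\|u\|\le\|g_m(u)\|\le b\|u\|\ \text{ for all }\ m\in\N\ \text{ and }\ u\in B_{\M_m(X)}.
\end{equation}
Fix $n$, let $r=1/\kappa_n(X)\le1$, and take $x_1,\dots,x_n$ of norm $r$ from Lemma \ref{LemAntipodal}. By Lemma \ref{LemOrth}, the matrix $u=\col(x_j)$ has norm $1$. Since $g(0)=0$, we have $g_n(u)=\col(g(x_j))$, so \eqref{EqOdd} with $m=n$ reads
\[
a\le\|\col(g(x_j))\|\le b.
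\]
By \eqref{EqOdd} with $m=1$, the orthogonal vectors $g(x_j)$ have norms in $[ar,br]$. So Lemma \ref{LemOrth} gives
\[
a\,\frac{\kappa_n(Y)}{\kappa_n(X)}\le\|\col(g(x_j))\|\le b\,\frac{\kappa_n(Y)}{\kappa_n(X)}.
\]
Comparing the last two displays, we get $a/b\le\kappa_n(Y)/\kappa_n(X)\le b/a$.
\end{proof}

\begin{remark}\label{RemElementary}
The following variant, which is closer to the argument of \cite{BCD24}, avoids the Borsuk--Ulam theorem. Keep $r=1/\kappa_n(X)$ and fix $\eps>0$. We choose pairwise orthogonal vectors $x_1,x_1',\dots,x_n,x_n'$ of norm $r$, two at a time, and set $y_k=f(x_k)-f(x_k')$. At step $k$, let $P_k$ be the orthogonal projection onto $\mathrm{span}\{y_j\mid j<k\}$, and take an infinite orthogonal sequence of vectors of norm $r$, orthogonal to those already chosen. Its image under $P_k\circ f$ is bounded in a finite dimensional space, so two distinct terms $x_k,x_k'$ satisfy $\|P_ky_k\|\le\eps$.

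The vectors $z_k=y_k-P_ky_k$ are pairwise orthogonal, and their norms are within $\eps$ of $[\sqrt2ar,\sqrt2br]$. The matrices $\col(x_k)$ and $\col(x_k')$ have norm $1$ and are at distance $\sqrt2$, so $\|\col(z_k)\|$ is within $n\eps$ of $[\sqrt2a,\sqrt2b]$. Applying Lemma \ref{LemOrth} to the $z_k$ and letting $\eps\to0$ gives Theorem \ref{ThmMain} with the same constants.
\end{remark}

\section{Weaker hypotheses and non-Hilbertian domains}\label{SecWeak}

This last section treats the one-sided estimates of \cite{BCD24}. The first one, for Lipschitz maps which are \emph{completely almost uncollapsed}, only requires a different radius in the proof above.

\begin{theorem}[{cf.\ \cite[Theorem 5.6]{BCD24}}]
Suppose that $X$ and $Y$ are homogeneous Hilbertian operator spaces and that $f\colon B_X\to Y$ is $L$-Lipschitz. Let $t\in(0,1)$ and $\eps>0$ be such that $\|f_n(u)-f_n(v)\|\ge\eps$ whenever $n\in\N$, $u,v\in B_{\M_n(X)}$ and $\|u-v\|=t$. Then $\kappa_n(X)\le(Lt/\eps)\kappa_n(Y)$ for all $n\in\N$.
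\end{theorem}

\begin{proof}
Apply Lemma \ref{LemAntipodal} to $g(x)=\frac12(f(x)-f(-x))$ with $r=t/(2\kappa_n(X))$, and let $u=\col(x_j)$. Then $\|u-(-u)\|=t$ and $\|g(x_j)\|\le Lr$. By Lemma \ref{LemOrth},
\[
\eps\le\|f_n(u)-f_n(-u)\|=2\|\col(g(x_j))\|\le2Lr\kappa_n(Y)=Lt\,\frac{\kappa_n(Y)}{\kappa_n(X)}.\qedhere
\]
\end{proof}

In the opposite estimate $f$ may be discontinuous, so Lemma \ref{LemAntipodal} does not apply. It is not needed either, because the lower bound in Lemma \ref{LemOrth} holds without orthogonality. We see this by averaging over unitaries, a standard device for homogeneous spaces. It is used, for instance, in \cite[Section 3]{JX}, where $\kappa_n^2$ appears as a \emph{fundamental function}.

\begin{lemma}\label{LemAverage}
If $Y$ is a homogeneous Hilbertian operator space, then
\[
\|\col(y_j)\|\ge\kappa_n(Y)\Big(\frac1n\sum_{j=1}^n\|y_j\|^2\Big)^{1/2}\ \text{ for all }\ y_1,\dots,y_n\in Y.
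\]
\end{lemma}

\begin{proof}
Take orthonormal $e_1,\dots,e_n$ whose span $E$ contains every $y_j$. Choose signs $\delta_1,\dots,\delta_n$ and $p\in\mathbb Z/n\mathbb Z$ uniformly and independently. Let $U$ be the unitary of $Y$ which fixes $E^\perp$ pointwise and satisfies $Ue_k=\delta_ke_{k+p}$, with indices modulo $n$. For $y=\sum_kc_ke_k$, averaging first over the signs and then over $p$ gives
\[
\mathbb E\,(Uy)^*(Uy)=\frac1n\sum_{p}\sum_{k}|c_k|^2e_{k+p}^*e_{k+p}=\frac{\|y\|^2}{n}\sum_ke_k^*e_k.
\]
By homogeneity, $\|\col(Uy_j)\|=\|\col(y_j)\|$. Hence, by \eqref{EqCol} and the triangle inequality,
\[
\|\col(y_j)\|^2\ge\Big\|\mathbb E\sum_j(Uy_j)^*(Uy_j)\Big\|=\frac{\kappa_n(Y)^2}{n}\sum_j\|y_j\|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{ThmAlpha}
Let $X$ be any operator space and let $Y$ be a homogeneous Hilbertian one. Suppose that $f\colon B_X\to Y$, $\alpha\ge1$ and $L,M>0$ satisfy
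\[
\|f_n(u)\|\le M\quad\text{and}\quad\|f(x)-f(z)\|\ge\frac1L\|x-z\|^\alpha
\]
for all $n\in\N$, $u\in B_{\M_n(X)}$ and $x,z\in B_X$. Then
\[
\kappa_n(Y)\le LM\|\col(x_j)\|^\alpha
\]
for all $x_1,\dots,x_n\in X$ of norm at least $1$.
\end{theorem}

\begin{proof}
Let $r=1/\|\col(x_j)\|$ and $u=\col(rx_j)$. Then $f_n(u)-f_n(-u)=\col(y_j)$, where $y_j=f(rx_j)-f(-rx_j)$ has norm at least $(2r)^\alpha/L\ge2r^\alpha/L$. By Lemma \ref{LemAverage}, $2M\ge\|\col(y_j)\|\ge2r^\alpha\kappa_n(Y)/L$.
\end{proof}

\begin{corollary}\label{CorLocal}
In the setting of Theorem \ref{ThmAlpha}, let $Z$ be a homogeneous Hilbertian operator space and let $A\ge1$. Suppose that for each $n$ there is an injective linear map $\varphi$ from an $n$-dimensional subspace of $Z$ into $X$ with $\|\varphi_n\|\,\|\varphi^{-1}\|\le A$. Then
\[
\kappa_n(Y)\le LMA^\alpha\kappa_n(Z)^\alpha\ \text{ for all }\ n\in\N.
\]
\end{corollary}

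\begin{proof}
Rescale so that $\|\varphi^{-1}\|=1$, and apply Theorem \ref{ThmAlpha} to the image under $\varphi$ of an orthonormal basis of its domain.
\end{proof}

For $Z=X$, this is the estimate $\kappa_n(Y)\lesssim\kappa_n(X)^\alpha$ of \cite[Theorem 5.3]{BCD24}. In general, if $\kappa_n(Y)\gtrsim n^c$, it gives $\kappa_n(Z)^\alpha\gtrsim n^c$, where \cite[Theorem 6.2]{BCD24} has $n^{c/(1+2c)}$.\footnote{Those two theorems are phrased in terms of the infimum of the admissible exponents $\alpha$. Their proofs, like ours, give the estimate for each admissible $\alpha$, with a constant depending on the map.}

\end{document}
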